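# Rigorous bounds on the free-to-spiral transition of two-dimensional oriented self-avoiding walks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the step-contact and point-contact models of oriented self-avoiding walks on the square lattice, with a neutral or repulsive isotropic interaction. We prove that in both models the free phase survives a net attraction between parallel steps. If only parallel steps interact, the free energy equals $\log\mu$ up to a binding energy of at least $0.116$; earlier rigorous bounds allowed a transition at zero. For the point-contact model with a strong repulsion $\epsilon$, we show that the free energy is exactly that of the tight spiral beyond a threshold which we locate to within $O(1/|\epsilon|)$. The density of parallel contacts rises from $O(|\epsilon|^{-1/2})$ to one across an interval of width $O(|\epsilon|^{-1/2})$. A strict discontinuity at finite $\epsilon$ is not proved.

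## I. Introduction

A polymer whose interactions depend on the direction of the chain can be represented by an oriented self-avoiding walk (OSAW) [1,2]. On the square lattice, two steps on opposite sides of a plaquette form a *step contact*, which is *parallel* if they point the same way. Two neighbouring sites visited non-consecutively form a *point contact*. The partition function of $n$-step walks from the origin is

$$Z_n(\epsilon,\epsilon_p)=\sum_\omega e^{\epsilon m(\omega)+\epsilon_p m_p(\omega)} .$$

Here $m_p$ counts parallel step contacts. The number $m$ counts all step contacts in the step-contact model, and all point contacts in the point-contact model. We write

$$F=\limsup_{n\to\infty} n^{-1}\log Z_n,\qquad \eta=\epsilon+\epsilon_p .$$

Throughout we take $\epsilon\le0$. Then $Z_n(\epsilon,0)$ is submultiplicative, so it has a growth constant $\mu_\epsilon$, and $Z_n(\epsilon,0)\ge\mu_\epsilon^n$. Walks that go only up and to the right have no contacts, so $\mu_\epsilon\ge2$. At $\epsilon=0$ the two models coincide, and $\mu_0=\mu\approx2.638$. The free phase ends at

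$$\epsilon_{p,\rm crit}(\epsilon)=\sup\{\epsilon_p\ge0: F(\epsilon,\epsilon_p)=\log\mu_\epsilon\}.$$

Bennett-Wood *et al.* [2] proved for $\epsilon=0$ that $F=\log\mu$ when $\epsilon_p\le0$, and that $\epsilon_p\le F\le\epsilon_p+\log\mu$ when $\epsilon_p>0$. This gives $0\le\epsilon_{p,\rm crit}(0)\le\log\mu$, which is the best rigorous bound known to us. They conjectured a first-order transition at or near the upper end.

Barkema and Flesia [3] observed that the number $C_n(m_p)$ of walks with $m_p$ parallel contacts falls roughly exponentially in $m_p$. Assuming this form, they derived a first-order transition at $\log\mu\approx0.970$. The transfer-matrix study of Trovato and Seno [4] also favoured first order.

Barkema, Bastolla and Grassberger [5] mapped out both phase diagrams by simulation. They found the free-to-spiral transition to be of first order, with $\epsilon_{p,\rm crit}(0)=0.90(5)$. Prellberg and Drossel [6] cautioned that the spiral may carry entropy and that this transition could be continuous.

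The simplest first-order scenario is

$$F=\max(\log\mu_\epsilon,\ \eta). \tag{1}$$

In this paper we prove the first branch of (1) on a range of positive $\eta$, for every $\epsilon\le0$. For strongly repulsive point contacts we prove the second branch almost down to the crossing point.

The paper is organized as follows. Section II collects the geometric facts that we need. Section III treats the free side of the transition, and section IV the spiral side. In section V we compare the results with the numerical phase diagram.

## II. Geometry of parallel contacts

Let the sites of the walk be $\omega_0,\dots,\omega_n$, and let step $i$ go from $\omega_{i-1}$ to $\omega_i$. We denote a parallel contact by its pair of steps $(s,t)$, with $s<t$. The other two sides of its plaquette are the *tail rung* $\{\omega_{s-1},\omega_{t-1}\}$ and the *head rung* $\{\omega_s,\omega_t\}$. Both rungs are point contacts.

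That a parallel contact traps one end of the walk was noted in [3,6]. We use this fact in the following form.

**Lemma 1.** Let $(s,t)$ be a parallel contact. Close the path $\omega_s,\dots,\omega_{t-1}$ into a loop by a diagonal of the plaquette. This loop separates $\omega_0,\dots,\omega_{s-1}$ from $\omega_t,\dots,\omega_n$, and no lattice edge joins these two sets. Each step is the earlier member of at most one parallel contact, and the later member of at most one.

*Proof.* The loop is simple, and the other diagonal, from $\omega_{s-1}$ to $\omega_t$, crosses it exactly once. The initial and final parts of the walk avoid the loop, so they lie on opposite sides of it. A lattice edge with neither endpoint on the loop cannot cross the loop. The forbidden edge would be supplied by the tail rung of a contact $(s,t')$ with $t'>t$, or by the head rung of a contact $(s',t)$ with $s'<s$. ∎

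We now cut the walk into pieces. Put $T_1=0$, and let $T_{j+1}$ be the least $t$ for which there is a parallel contact $(s,t)$ with $s\ge T_j$. If there is none, put $k=j$ and $T_{k+1}=n+1$. The pieces are

$$\gamma_j=(\omega_{T_j},\dots,\omega_{T_{j+1}-1}),\qquad j=1,\dots,k .$$

They have no sites in common. The $k-1$ steps $T_2,\dots,T_k$ link them and belong to no piece.

**Lemma 2.** For every parallel contact $(s,t)$, the sites $\omega_{s-1}$ and $\omega_s$ lie in pieces earlier than the piece containing $\omega_t$. Moreover, $k\le k_n:=1+2\sqrt{n+1}$.

*Proof.* The first statement follows from the minimality of $T_{j+1}$.

For $j<k$, the contact that defines $T_{j+1}$ gives a loop whose sites lie in $\gamma_j$. By Lemma 1 this loop encloses $\omega_0$ or $\omega_n$. A loop that encloses a given end has a site directly to the right of that end, at some distance $d\ge1$. It also has a site to the left, so it contains at least $d$ sites. Different loops round the same end have different $d$, so $q$ such loops contain at least $q^2/2$ sites. Adding the contributions of the two ends gives $(k-1)^2/4\le n+1$. ∎

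In the square spiral, all but $O(\sqrt n)$ steps are later members of parallel contacts [2,3]. In either model $m_p\le m\le n+2$, so this one walk gives

$$\log Z_n\ge\eta n-O(\sqrt n). \tag{2}$$

We shall also use Jensen's inequality in the form

$$\log Z_n(\epsilon,\epsilon_p')-\log Z_n(\epsilon,\epsilon_p)\ge(\epsilon_p'-\epsilon_p)\langle m_p\rangle , \tag{3}$$

where the average is taken at $(\epsilon,\epsilon_p)$.

## III. Transition out of the free phase

Let $\lambda_\epsilon>1$ be the positive root of

$$\lambda(\lambda-1)=e^{5\epsilon}\mu_\epsilon^{-2}.$$

**Theorem 1.** In both models, and for every $\epsilon\le0$,

$$\lim_{n\to\infty}n^{-1}\log Z_n(\epsilon,\epsilon_p)=\log\mu_\epsilon\qquad\text{if }\ 0\le\epsilon_p\le-\epsilon+\log\lambda_\epsilon .$$

Consequently

$$0<\log\lambda_\epsilon\le\epsilon+\epsilon_{p,\rm crit}(\epsilon)\le\log\mu_\epsilon .$$

We compare the walk with its pieces taken as independent walks. Independent walks may intersect, and each parallel contact offers a cheap way to create an intersection. The entropy of these intersections pays for the binding energy. The device of pushing steps through a wall goes back to Hammersley, Torrie and Whittington [7], who used a flat surface. Here the wall is the earlier part of the walk itself.

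*Proof.* For $\epsilon_p\ge0$ we have $Z_n\ge\mu_\epsilon^n$, and $Z_n$ increases with $\epsilon_p$. It is therefore enough to bound $Z_n$ from above when $e^\eta=\lambda:=\lambda_\epsilon$. Put

$$x=\mu_\epsilon^{-1},\qquad z=e^{5\epsilon}x^2,\qquad w(\gamma)=x^{|\gamma|}e^{\epsilon m(\gamma)},$$

where $|\gamma|$ is the number of steps of $\gamma$. Since $x\le1/2$ and $\lambda<2$, we have $x\lambda<1$.

*Separating the pieces.* By Lemma 2, no parallel contact and no head rung is internal to a piece. In both models, therefore, $m(\omega)-m_p(\omega)\ge\sum_jm(\gamma_j)$.

Let $\mathcal P_j$ be the set of parallel contacts whose later step belongs to $\gamma_j$. Each linking step is the later member of exactly one contact, so $m_p=k-1+\sum_j|\mathcal P_j|$. Using $\epsilon\le0$ and $x\lambda<1$, we obtain

$$x^ne^{\epsilon m+\epsilon_pm_p}\le\prod_{j=1}^k w(\gamma_j)\,\lambda^{|\mathcal P_j|}. \tag{4}$$

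*Detours.* By Lemma 1, the contacts in $\mathcal P_j$ have distinct values of $s$ and distinct values of $t$. Call a subset $A\subset\mathcal P_j$ *admissible* if no two of its values of $s$ are consecutive. For each $(s,t)\in A$, replace step $t$ by the detour

$$\omega_{t-1}\to\omega_{s-1}\to\omega_s\to\omega_t ,$$

and call the result $\gamma_j^A$. The added sites are distinct because $A$ is admissible. By Lemma 2 they lie in earlier pieces, and hence not in $\gamma_j$. Thus $\gamma_j^A$ is self-avoiding. It has the same endpoints as $\gamma_j$, and $2|A|$ more steps.

Each detour creates at most five contacts within the piece:

- In the point-contact model, the removed step becomes a contact, and each of the two new sites has at most two further neighbours.
- In the step-contact model, the two rungs touch each other, and each of the three new steps has at most one contact on its outer side.

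Hence $w(\gamma_j^A)\ge z^{|A|}w(\gamma_j)$.

Let $P_i$ be the sum of $z^{|A|}$ over the subsets of $\{1,\dots,i\}$ without consecutive elements. Then $P_0=1$, $P_1=1+z\ge\lambda$, and $P_i=P_{i-1}+zP_{i-2}$. As $\lambda^2=\lambda+z$, induction gives $P_i\ge\lambda^i$. The sum over admissible sets factorizes over the runs of consecutive values of $s$, so

$$w(\gamma_j)\,\lambda^{|\mathcal P_j|}\le\sum_{A\ \rm admissible}w(\gamma_j^A). \tag{5}$$

*Recovering the walk.* The list $\gamma_1^{A_1},\dots,\gamma_k^{A_k}$, with each walk in its position on the lattice, determines $\omega$ and all the sets $A_j$. The first piece has no detours. Once $\gamma_1,\dots,\gamma_{j-1}$ are known, we recover $\gamma_j$ by deleting their sites from $\gamma_j^{A_j}$. The deleted sites identify $A_j$.

Each walk in the list starts next to the end of the previous one, which leaves at most four choices of position. The total length of the list is at most $3n$. Put $b_\ell=Z_\ell(\epsilon,0)x^\ell$. Inserting (5) into (4) and summing over $\omega$ gives

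$$x^nZ_n\le\sum_{1\le k\le k_n}4^{k-1}\sum_{\ell_1+\dots+\ell_k\le3n}\ \prod_{j=1}^kb_{\ell_j}. \tag{6}$$

For any $\delta>0$ there is a constant $C_\delta\ge1$ with $b_\ell\le C_\delta e^{\delta\ell}$ for all $\ell$. The right side of (6) is then at most

$$k_n\,[4(3n+1)C_\delta]^{k_n}\,e^{3\delta n}.$$

Since $k_n=O(\sqrt n)$ and $\delta$ is arbitrary, the limit is $\log\mu_\epsilon$. The upper bound on $\epsilon_{p,\rm crit}$ follows from (2). ∎

For $\epsilon=0$, the rigorous bound $\mu\le2.68$ [8] gives $\lambda_0>1.1238$. Therefore

$$0.116<\epsilon_{p,\rm crit}(0)\le\log\mu . \tag{7}$$

In this case (6) also controls the correction to exponential growth. The Hammersley–Welsh bound $\log b_\ell\le C\sqrt\ell$ [9], together with $\sum_j\sqrt{\ell_j}\le\sqrt{3nk}$, bounds the right side of (6) by $e^{O(n^{3/4})}$. The recent estimate of Lu, $\log b_\ell\le\exp(C\sqrt{\log\ell})$ for $\ell\ge2$ [10, Theorem A], improves this to $\exp(n^{1/2+o(1)})$. With the latter estimate we get, uniformly in $m_p$,

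$$C_n(m_p)\le\mu^n\,\lambda_0^{-m_p}\exp\!\big(n^{1/2+o(1)}\big). \tag{8}$$

Applying (3) with $\epsilon_p'=\log\lambda_0$ then shows that $\langle m_p\rangle\le n^{1/2+o(1)}$ for each $0\le\epsilon_p<\log\lambda_0$.

## IV. Transition into the tight-spiral phase

In this section we use the point-contact model. A walk without point contacts is called *neighbour-avoiding*. The number $a_n$ of such walks is submultiplicative; let $\mu_*$ be its growth constant. These walks have weight one, so $Z_n\ge a_n\ge\mu_*^n$ and $\mu_*\le\mu_\epsilon\le3$.

**Theorem 2.** There is a constant $K$ with the following property. Let $\epsilon\le-K$, and put

$$\eta_1=\log\mu_*+K/|\epsilon|,\qquad \delta=\sqrt{K/|\epsilon|}.$$

(a) If $\eta\ge\eta_1$, then $\log Z_n=\eta n+O(\sqrt n)$. If $\eta>\eta_1$, then also $\langle m_p\rangle=n-O(\sqrt n)$.

(b) If $\eta\le\log\mu_*-\delta$, then $\limsup_n\langle m_p\rangle/n\le\delta$.

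(c) For all $\epsilon_p\ge0$,

$$0\le F-\max(\log\mu_\epsilon,\eta)\le K/|\epsilon| .$$

Part (a) fails for $\eta<\log\mu_*$, so its threshold is optimal up to the term $K/|\epsilon|$.

A straight run of $i$ parallel contacts contains $i+1$ point contacts. Each run thus pays one extra factor $e^\epsilon$, like the cooperativity factor in models of DNA melting [11]. However, the length of a run cannot be summed freely, since the interior of a spiral has no weight to spare. We get round this with a contour argument of Peierls type, in which the lengths are read off from the boundaries of stacks of runs.

Call a step *leading* if it is not the later member of a parallel contact. There are $N=n-m_p$ leading steps. Let $r=m-m_p$ be the number of point contacts that are not head rungs. Then

$$e^{\epsilon m+\epsilon_pm_p}=e^{\eta n}\,e^{-\eta N}e^{\epsilon r}. \tag{9}$$

A *ladder* is a maximal sequence of parallel contacts $(s,t),(s+1,t+1),\dots$. Its plaquettes form a straight row, and two contact plaquettes share a rung exactly when they are consecutive in a ladder. The first tail rung of a ladder is not a head rung, so the number $R$ of ladders satisfies $R\le r$.

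Consider the plaquettes of the parallel contacts between horizontal steps. Join two of them if they share a side, unless that side lies on the horizontal line through $\omega_0$ or through $\omega_n$. We call the connected components *bundles*. Bundles of vertical steps are defined in the same way, using vertical lines. A bundle is a union of ladders, and all its steps point the same way.

**Lemma 3.** The boundary of each bundle is a simple closed lattice curve. Taken together, these curves have $2R$ edges transverse to the steps of their bundles and at most $6N$ longitudinal edges.

*Proof.* Take a bundle whose steps point to the right, and two of its plaquettes in the same column, at vertical distance $d$. Join their centres by a dual path inside the bundle. This path crosses only rungs and right-pointing steps, so its signed number of crossings with $\omega$ is $d$.

Close the path with the vertical segment between the two centres. The closed curve lies in a horizontal strip that contains neither end of $\omega$. It therefore winds round neither end, and its total signed crossing number with $\omega$ is zero. It follows that all $d$ edges crossed by the segment are right-pointing steps, and the plaquettes in between belong to the bundle.

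Thus each column of the bundle is an interval. As the bundle is connected through sides, its boundary is simple and has two longitudinal edges per column. The transverse boundary edges are the two end rungs of each of its ladders.

It remains to count the columns. Consider a maximal stack of contact plaquettes in which consecutive plaquettes share a step. By Lemma 1 the step numbers are monotone along the stack, and its earliest step is leading. Different stacks share no steps, so there are at most $N$ stacks. The two cutting lines divide each stack into at most three bundle columns. ∎

We also need a form of the Hammersley–Welsh estimate [9] for neighbour-avoiding walks. We include the short argument.

**Lemma 4.** There is a constant $C$ such that, for $0<\kappa\le1$ and $x=\mu_*^{-1}e^{-\kappa}$,

$$\chi(x):=\sum_{\ell\ge0}a_\ell x^\ell\le e^{C/\kappa}.$$

*Proof.* Let $B_h(x)$ be the generating function of neighbour-avoiding walks that start in column $0$, end in column $h$, and stay in columns $0,\dots,h$. We call them bridges of span $h$.

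Joining $j$ such bridges, with two horizontal steps between successive ones, gives a neighbour-avoiding walk from which the bridges can be recovered. For every $x<1/\mu_*$ we therefore have $x^{2j}B_h(x)^j\le\chi(x)<\infty$ for all $j$. Hence $B_h(x)\le x^{-2}$, and $B_h(1/\mu_*)\le9$ by monotone convergence. A bridge has at least $h$ steps, so $B_h(\mu_*^{-1}e^{-\kappa})\le9e^{-\kappa h}$.

Split a neighbour-avoiding walk at a leftmost site, and read both halves outwards from that site. Cut each half at its last visit to its rightmost column, cut the remainder at its last visit to its leftmost column, and continue alternately. Up to reflection the parts are bridges, with spans $h_1\ge h_2>h_3>\dots$. Therefore

$$\chi\le\Big[\sum_{h\ge0}B_h\prod_{h\ge1}(1+B_h)\Big]^2\le\Big[\frac{9\,e^{9/\kappa}}{1-e^{-\kappa}}\Big]^2 ,$$

which proves the lemma. ∎

*Proof of Theorem 2.* We first encode the walk, and then sum over the codes.

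*Segments and events.* The later steps of a ladder are consecutive along the walk. Between these runs lie runs of leading steps, possibly empty. Cut each leading run into neighbour-avoiding *segments* as follows. Extend a segment until the next step would create a point contact within it. Call that step a *break*, and start a new segment at its endpoint.

The contact created by a break is not a head rung, because a break is a leading step. Different breaks create different contacts, so there are at most $r$ breaks.

The walk is now an alternating sequence of $J+1$ segments, possibly of zero length, and $J\le2r$ *events*. An event is a break or the later side of a ladder. We record each segment in full. For a break we record its direction. For a ladder we record its direction and the side on which its plaquettes lie, but not its length. There are thus 12 types of event.

*Bundle shapes.* List the bundles in the order in which they first occur in an event. Traverse the boundary of each one anticlockwise, starting with the first tail rung of the ladder in that event. Write the boundary as a sequence of *entries*. An entry is one transverse edge, followed by a straight longitudinal run that may be empty. By Lemma 3 the whole list has $2R$ entries, and the total length $H$ of their runs is at most $6N$.

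*Decoding.* These data determine the walk, which we rebuild in time order. At a ladder event, the current site and the type of the event specify the first plaquette of the ladder. If this plaquette lies in a bundle already drawn, that bundle gives the length of the ladder. Otherwise we read further entries until the curve closes. This draws the new bundle, which again gives the length.

*Summation.* Let $\eta=\log\mu_*+2\kappa$ with $0<\kappa\le1$, and put $x=\mu_*^{-1}e^{-\kappa}$ and $u=e^{-\kappa/6}$. The segments contain at most $N$ steps, so

$$e^{-\eta N}e^{\epsilon r}=x^Ne^{-\kappa N}e^{\epsilon r}\le u^H\,e^{\epsilon J/2}\prod_{\text{segments }\gamma}x^{|\gamma|}.$$

The sum over one segment gives $\chi(x)$. The sum over one entry, with a factor $u$ for each longitudinal edge, is at most $4/(1-u)$. There are $2R\le2J$ entries. From (9) we obtain

$$\sum_nZ_ne^{-\eta n}\le\chi(x)\sum_{J\ge0}\left[\frac{192\,\chi(x)\,e^{\epsilon/2}}{(1-u)^2}\right]^J. \tag{10}$$

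By Lemma 4 the bracket is at most $\exp(C'/\kappa+\epsilon/2)$, for an absolute constant $C'\ge1$. Take $K=8C'$ and $\kappa=K/(2|\epsilon|)$. Then $\eta=\eta_1$, and the bracket is at most $e^{\epsilon/4}\le1/2$. Hence $Z_n\le2\chi(x)e^{\eta_1n}$ at $\eta=\eta_1$. Since $m_p\le n$, it follows that

$$Z_n\le2\chi(x)\,e^{\eta n}\qquad\text{for all }\eta\ge\eta_1. \tag{11}$$

*Consequences.* Inequalities (2) and (11) give the first statement of (a). For the second, apply (3) with $\epsilon_p'=\eta_1-\epsilon$, which yields

$$(\eta-\eta_1)\langle m_p\rangle\ge(\eta-\eta_1)n-O(\sqrt n).$$

In case (b), the same choice of $\epsilon_p'$ and the bound $Z_n\ge\mu_*^n$ give

$$\delta\,\langle m_p\rangle\le n(\eta_1-\log\mu_*)+O(1)=n\delta^2+O(1).$$

The lower bound in (c) follows from (2) and $Z_n\ge\mu_\epsilon^n$. For the upper bound, monotonicity and (11) give $F\le\max(\eta_1,\eta)$, and $\eta_1\le\log\mu_\epsilon+K/|\epsilon|$. ∎

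## V. Conclusions and discussion of the phase diagram

For every $\epsilon\le0$, the free phase of both models extends to a strictly positive total parallel energy $\epsilon+\epsilon_p$. For $\epsilon=0$ the rigorous range for the transition is now (7), in place of $0\le\epsilon_{p,\rm crit}\le\log\mu$. The positivity of the threshold, inferred from simulations in [5], is thereby established.

The exponential decay of $C_n(m_p)$ assumed in [3] holds in the form (8), with a rate that does not vanish as $n\to\infty$. Our bound $\langle m_p\rangle\le n^{1/2+o(1)}$ is still far above the bounded value seen numerically [3,5].

For strongly repulsive point contacts, the spiral has no entropy per step once $\eta\ge\log\mu_*+K/|\epsilon|$. In this regime the entropy envisaged in [6] can be present only below that threshold. The first-order formula (1) holds with an error of at most $K/|\epsilon|$, uniformly in $\epsilon_p\ge0$. As $\epsilon\to-\infty$, the density of parallel contacts tends to a unit step at $\epsilon+\epsilon_p=\log\mu_*$.

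Two parts of the picture remain unproved. We have not shown that $\epsilon_{p,\rm crit}(0)=\log\mu$, and the constant $0.116$ is well below the numerical estimate. Nor have we shown that the density is discontinuous at any finite $\epsilon$. Theorem 2 confines almost all of its rise to a shrinking interval, but does not exclude a continuous rise inside that interval.
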